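\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\title{The Connectivity Threshold of Random Permutation Complexes\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_r(n)$ be the probability that the complex of increasing subsequences of a random permutation of $[n]$ is not $r$-connected. For fixed $r$, Meshulam and Moyal placed $p_r(n)$ between constant multiples of $(\log n)^r/n$ and $(\log n)^{2r}/n$. It is proved that, uniformly in all $r\ge 0$,
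\[
p_r(n)=(1+o(1))\left(1-\exp\left(-\frac{(r+1)(r+2)(\log n)^r}{n}\right)\right).
\]
The corresponding formula is obtained for the order complex of $n$ random points in $[0,1]^d$, for every fixed $d\ge2$. The connectivity of this complex is concentrated on two values, both asymptotic to $\frac{\log n}{(d-1)\log\log n}$, and is almost always determined by the shortest maximal chain.
\end{abstract}

\section{Introduction}

The order complex $Y(P)$ of a finite poset $P$ has the chains of $P$ as its simplices. Its facets are the maximal chains. Fix $d\ge 2$, order $\R^d$ coordinatewise, and let $Y_{d,n}$ be the order complex of $n$ independent uniform points of $[0,1]^d$. For $r\ge0$ put
\[
p_{d,r}(n)=\Pr\left[\,Y_{d,n}\text{ is not $r$-connected}\,\right].
\]
The complex $Y_{2,n}$ is distributed as the permutation complex $X_\pi$, whose simplices are the increasing subsequences of a uniformly random permutation $\pi$ of $[n]$. We write $p_r(n)=p_{2,r}(n)$.

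Przytycki and Silvero \cite{PS18} and Chach\'olski, Levi and Meshulam \cite{CLM20} showed that every $X_\pi$ is contractible or has the homotopy type of a wedge of spheres. The connectedness and diameter of random $d$-dimensional orders were studied by Winkler \cite{Winkler85}. On higher connectivity, the best result we know of is due to Meshulam and Moyal.

\begin{theorem}[\cite{MM24}]\label{t:mm}
For fixed $r\ge0$,
\[
\frac{1-o(1)}{r!}\,\frac{(\log n)^r}{n}\le p_r(n)\le 40^{r+1}\frac{(\log 3n)^{2r}}{n}.
\]
\end{theorem}

They asked for the gap to be closed, expecting the lower bound to be the more accurate one, and for an extension to general $d$. We answer both questions with an asymptotic formula that holds over the whole range of $r$. Let
\[
\lambda_{d,r}(n)=\frac{N!}{(N-d)!\,((d-1)!)^{r+2}}\cdot\frac{(\log n)^{N-d}}{n},\qquad\text{where } N=(d-1)(r+2).
\]

\begin{theorem}\label{t:main}
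Fix $d\ge2$, let $n\to\infty$ and write $\lambda=\lambda_{d,r}(n)$.
\begin{itemize}
\item[(i)] Uniformly in $r\ge0$,
\[
p_{d,r}(n)=(1+o(1))\left(1-e^{-\lambda}\right).
\]
\item[(ii)] Uniformly in $r\ge0$, the events ``$Y_{d,n}$ is not $r$-connected'' and ``$Y_{d,n}$ has a facet of dimension at most $r$'' differ by an event of probability $o(1-e^{-\lambda})$.
\item[(iii)] Suppose that $r=r(n)$ and $\lambda\to\lambda_0\in(0,\infty)$ along a sequence of values of $n$. Then asymptotically almost surely (a.a.s.) $Y_{d,n}$ is $(r-1)$-connected, and $\tilde H_r(Y_{d,n};\Z)$ is free of rank equal to the number of $r$-dimensional facets. This rank converges in distribution to a Poisson variable with mean $\lambda_0$.
\end{itemize}
\end{theorem}

In particular, for fixed $r$ we have $p_{d,r}(n)=\Theta\big((\log n)^{(d-1)(r+1)-1}/n\big)$ and
\[
p_r(n)\sim (r+1)(r+2)\,\frac{(\log n)^r}{n}.
\]
Allowing $r$ to grow gives the connectivity of a typical complex.

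\begin{corollary}\label{c:two}
Let $r_0$ be the least $r$ with $\lambda_{d,r}(n)\ge(\log n)^{-1/2}$. Then $r_0\sim\frac{\log n}{(d-1)\log\log n}$. A.a.s.\ the least $r$ for which $Y_{d,n}$ is not $r$-connected equals the least dimension of a facet, and is either $r_0$ or $r_0+1$.
\end{corollary}

Short maximal chains thus play the part that isolated faces play in the Linial--Meshulam model \cite{LM06}. Our upper bound builds on the idea of \cite{MM24} of applying the nerve theorem to a cover by cones and then recursing on upper quadrants. We combine it with the Scarf complex \cite{Scarf73,BPS98}. The new topological step, which yields the sharp constant, is to show that the subcomplex on the non-minimal points is nearly null-homotopic in the whole complex. The lower bound uses the size-bias method of Poisson approximation \cite{BHJ92} and octahedral spheres, which also appear in \cite{CLM20}. Maximal chains were counted through their empty boxes by Pittel \cite{Pittel26}, for lengths of order $n^{1/d}$.

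Section \ref{s:crit} gives a deterministic criterion for $r$-connectivity (Proposition \ref{p:crit}). Section \ref{s:conv} evaluates the integrals that govern both bounds (Proposition \ref{p:conv}). In Section \ref{s:upper} we show that obstructions other than short maximal chains are negligible. In Section \ref{s:lower} we prove that the number of these chains is approximately Poisson and that they carry homology. The results are assembled in Section \ref{s:proof}, and Section \ref{s:con} lists some remaining questions.

\medskip\noindent
{\bf Conventions.} A space is $(-1)$-connected if it is nonempty, and every space is $k$-connected for $k\le-2$. For $x,y\in\R^d$, $x<y$ means strict inequality in every coordinate. We write $(x,y)$ and $[x,y]$ for open and closed boxes, and $|x|=x_1\cdots x_d$. The positive constants $C,c$ depend only on $d$ and may change from line to line. To prove uniformity in $r$ it suffices to treat an arbitrary sequence $r=r(n)$, and we may pass to subsequences.

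\section{A Criterion for $r$-Connectivity}\label{s:crit}

We use three standard facts; see \cite[10.5, 10.6, 10.12]{Bjorner95} and \cite{Bjorner03}.

\begin{theorem}\label{t:tools}
Let $E,Q$ be finite posets.
\begin{itemize}
\item[(a)] (Quillen) An order-preserving map $\varphi:E\to Q$ is a homotopy equivalence of order complexes if $Y(\varphi^{-1}(Q_{\le x}))$ is contractible for all $x\in Q$.
\item[(b)] If $\varphi:E\to E$ is order-preserving and $\varphi\ge\mathrm{id}$ or $\varphi\le\mathrm{id}$, then $Y(E)\simeq Y(\varphi(E))$.
\item[(c)] (Bj\"orner) Let a finite complex be covered by subcomplexes such that every nonempty intersection of $j\ge1$ of them is $(r-j+1)$-connected. Then the complex is $r$-connected iff the nerve of the cover is.
\end{itemize}
\end{theorem}

In this section $P\subset\R^d$ is a finite set in which no two points share a coordinate. The coordinatewise maximum of a nonempty set $\sigma$ is denoted by $\vee\sigma$. The \emph{Scarf complex} $\Delta(A)$ of $A\subset P$ consists of the nonempty $\sigma\subset A$ such that no $x\in A$ satisfies $x<\vee\sigma$. Each point of a face $\sigma$ attains a coordinate of $\vee\sigma$, so $|\sigma|\le d$. If $|\sigma|\ge2$ then $P_{\ge\vee\sigma}=P_{>\vee\sigma}$. The next fact is well known (cf.\ \cite{BPS98}).

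\begin{claim}\label{c:scarf}
If $A\ne\emptyset$ then $\Delta(A)$ is contractible.
\end{claim}
\begin{proof}
For each $z$ of the form $\vee\sigma$ with $\emptyset\neq\sigma\subset A$ and $\sigma\notin\Delta(A)$, choose $x_z\in A$ with $x_z<z$. Adding or deleting $x_z$ pairs off the sets $\sigma$ with $\vee\sigma=z$. Remove these pairs from the full simplex on $A$, taking larger $z$ first, and larger sets first for each $z$. Each removal is an elementary collapse, and $\Delta(A)$ is what remains.
\end{proof}

\begin{claim}\label{c:carrier}
Let $r\ge0$, $\emptyset\ne A\subset P$ and $Q=\bigcup_{x\in A}P_{\ge x}$. For $\sigma\in\Delta(A)$ let $P_{\ge\vee\sigma}\subset C_\sigma\subset P$. Assume that $C_\tau\subset C_\sigma$ whenever $\sigma\subset\tau$, and that each $Y(C_\sigma)$ is $(r-\dim\sigma)$-connected. Then the inclusion $Y(Q)\to Y(P)$ factors, up to homotopy, through an $r$-connected complex. If $C_\sigma=P_{\ge\vee\sigma}$ for all $\sigma$, then $Y(Q)$ itself is $r$-connected.
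\end{claim}
\begin{proof}
Give $\Delta(A)\times P$ the product order, and consider its subposets
\[
E_0=\{(\sigma,x):x\ge\vee\sigma\}\subset E=\{(\sigma,x):x\in C_\sigma\}.
\]
Under the projection $E_0\to Q$, the preimage of $Q_{\le x}$ retracts by $(\sigma,y)\mapsto(\sigma,x)$ onto the face poset of $\Delta(A_{\le x})$. By Claim \ref{c:scarf} and Theorem \ref{t:tools}(a),(b), this projection is a homotopy equivalence. The map $E_0\to Q\subset P$ factors through $E$. So both assertions follow once we show that $Y(E)$ is $r$-connected.

Cover $Y(E)$ by the order complexes of the sets $\{(\tau,x)\in E:v\in\tau\}$, where $v$ is a vertex of $\Delta(A)$. The intersection over a set $\sigma$ of vertices is empty unless $\sigma\in\Delta(A)$. In that case it retracts onto a copy of $C_\sigma$ by $(\tau,x)\mapsto(\sigma,x)$, so it is $(r-|\sigma|+1)$-connected. The nerve lies between $\Delta(A)$ and its $(r+1)$-skeleton, and hence is $r$-connected. Now apply Theorem \ref{t:tools}(c).
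\end{proof}

Suppose now that $P\subset(0,T)$. Call a box $(u,z)$ \emph{thin} if at least one of its halves $(u,\frac{u+z}2)$ and $(\frac{u+z}2,z)$ misses $P$. A box containing no comparable pair of points of $P$ is thin. Call $w$ a \emph{corner over $u$} if $w=T$, or if $w=\vee\tau$ for some $\tau\subset P_{>u}$ with $2\le|\tau|\le d$. For $0\le u<w\le T$ we define three kinds of \emph{steps} from $u$ to $w$.
\begin{itemize}
\item[(R)] $w\in P\cup\{T\}$, and $(u,w)$ misses $P$.
\item[(D1)] $w$ is a corner over $u$, and $(u,w)$ is thin.
\item[(D2)] There are distinct points $a,a',x,x'\in P_{>u}$ such that, with $b=a\vee a'$ and $z=x\vee x'$, the following hold: $b<z$, the box $(u,z)$ is thin, $w$ is a corner over $b$, and $P$ misses $[b,z]$, $(b,w)$ and the $d$ tubes
\[
U_\alpha=\{y>b:\ y_\alpha<w_\alpha,\ y_\beta<z_\beta\text{ for all }\beta\ne\alpha\}.
\]
\end{itemize}
Steps of type (R) are \emph{regular} and have weight $1$. The others are \emph{defective} and have weight $2$. A \emph{witness} is a sequence of consecutive steps leading from $0$ to $T$, and its weight is the sum of their weights. A witness is defective if one of its steps is. A non-defective witness of weight $m$ is simply a maximal chain of $P$ with $m-1$ points. Witnesses for $P_{>u}$ are defined in the same way, starting from $u$.

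\begin{proposition}\label{p:crit}
Let $r\ge-1$, and suppose that $P$ has no defective witness of weight at most $r+2$.
\begin{itemize}
\item[(i)] If every maximal chain of $P$ has more than $r+1$ points, then $Y(P)$ is $r$-connected.
\item[(ii)] $\tilde H_r(Y(P);\Z)$ embeds in $\Z^Z$, where $Z$ is the number of maximal chains with $r+1$ points.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $r$, the case $r=-1$ being trivial. Let $r\ge0$. If there is a defective step from $0$ to $w$, then $w\neq T$, and $P_{>w}$ has no witness of weight at most $r$. By induction,
\begin{equation}\label{e:star}
\text{a defective step from $0$ to $w$ has $w\ne T$, and $Y(P_{>w})$ is $(r-2)$-connected.}
\end{equation}
Let $P'$ be the set of non-minimal points of $P$. It is nonempty, since otherwise $(0,T)$ is thin and there is a step (D1) to $T$. For $\sigma\in\Delta(P')$ the box $(0,\vee\sigma)$ contains only minimal points, so it is thin. For each $x\in P'$ choose a minimal point $a(x)<x$. We define sets $C_\sigma$, $\sigma\in\Delta(P')$, to which Claim \ref{c:carrier} will apply.

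For a vertex $x$ let $C_{\{x\}}=P_{\ge a(x)}$, whose order complex is a cone. If $\dim\sigma\ge2$ let $C_\sigma=P_{\ge\vee\sigma}$. There is a step (D1) to $\vee\sigma$, so $Y(C_\sigma)$ is $(r-2)$-connected by (\ref{e:star}).

For an edge $\sigma=\{x,x'\}$ put $z=x\vee x'$ and $b=a(x)\vee a(x')<z$. We need a set with $P_{\ge z}\subset C_\sigma\subset P_{\ge b}$ whose order complex is $(r-1)$-connected. If $[b,z]$ contains a point $y\in P$, take $C_\sigma=P_{\ge y}$.

Assume that it does not. Then $a(x),a(x'),x,x'$ are distinct. Let $b'_\alpha$ be the least $\alpha$-th coordinate of a point $y\in P_{\ge b}$ that has $y_\beta\le z_\beta$ for all $\beta\ne\alpha$. Denote this point by $y^\alpha$, and put $b'_\alpha=T_\alpha$ if there is no such point. Then $b'>z$. Let
\[
A=P\cap[b,b'],\qquad C_\sigma=\bigcup_{y\in A}P_{\ge y}.
\]
Each $y^\alpha$ that exists lies in $A$. A point $y\in P_{\ge z}\setminus A$ has $y_\alpha>b'_\alpha$ for some $\alpha$, and then $y\ge y^\alpha$. Hence $P_{\ge z}\subset C_\sigma\subset P_{\ge b}$.

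If $A$ were empty, then $b'=T$ and there would be a step (D2) to $T$, contrary to (\ref{e:star}). If $\tau\in\Delta(A)$ and $|\tau|\ge2$, then $w=\vee\tau\le b'$. So $(b,w)$ and the tubes miss $P$, and there is a step (D2) to $w$. Thus $Y(P_{\ge w})$ is $(r-2)$-connected. If $|\tau|=1$ then $Y(P_{\ge\vee\tau})$ is a cone. By the last assertion of Claim \ref{c:carrier}, or by nonemptiness if $r=0$, the complex $Y(C_\sigma)$ is $(r-1)$-connected.

Claim \ref{c:carrier} now shows that $Y(P')\to Y(P)$ factors through an $r$-connected complex. The complex $Y(P)$ is obtained from $Y(P')$ by attaching a cone over $Y(P_{>p})$ for each minimal point $p$. There is a regular step from $0$ to $p$, so $P_{>p}$ has no defective witness of weight at most $r+1$.

Under the hypothesis of (i), each $Y(P_{>p})$ is $(r-1)$-connected by induction. Hence the pair $(Y(P),Y(P'))$ is $r$-connected, and (i) follows. For (ii), the map $\tilde H_r(Y(P'))\to\tilde H_r(Y(P))$ is zero. So $\tilde H_r(Y(P))$ embeds in $H_r(Y(P),Y(P'))=\bigoplus_p\tilde H_{r-1}(Y(P_{>p}))$, and the induction hypothesis applies.
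\end{proof}

\section{A Convolution Estimate}\label{s:conv}

For nonnegative functions $g,g'$ on $(0,\infty)$, and $T>0$ in $\R^d$ with $|T|=t$, define
\[
(g*g')(t)=\int_{(0,T)}g(|x|)\,g'(|T-x|)\,dx .
\]
By scaling, this depends only on $t$. The operation is ordinary convolution on the positive orthant, so it is commutative and associative. Put
\[
f_1(v)=e^{-v},\qquad f_m=f_1^{*m},\qquad \delta=\tfrac1{4d},\qquad\kappa(v)=(1+v)^{-1-\delta}.
\]
By a \emph{kernel} we mean one of the three decreasing probability densities $e^{-v}$, $\frac12e^{-v/2}$ and $\delta\kappa(v)$. Write
\[
L=\log t,\qquad V=\frac{L^{d-1}}{(d-1)!},\qquad W(v)=\frac{(\log^+v+C_0)^{d-1}}{(d-1)!},
\]
where $C_0\ge d$ is a large constant. For $m\ge2$ and $N=(d-1)m$ let
\[
\lambda_m(t)=\lambda_{d,m-2}(t)=\frac{N!}{(N-d)!}\cdot\frac{V^m}{L^d\,t}.
\]
Then
\begin{equation}\label{e:ratio}
V\le\lambda_{m+1}(t)/\lambda_m(t)\le CV.
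\end{equation}

\begin{proposition}\label{p:conv}
\begin{itemize}
\item[(i)] For all $m\ge1$ and $t>0$, $f_m(t)\le 2m^{2d}W(t)^m/(1+t)$. In particular, $f_m(t)\le(Cm)^{(d-1)m}$.
\item[(ii)] If $t\to\infty$ and $2\le m=o(L)$, then uniformly over kernels $g_1,\dots,g_m$,
\[
(g_1*\cdots*g_m)(t)=(1+o(1))\lambda_m(t).
\]
\end{itemize}
\end{proposition}
\begin{proof}
For a kernel $g$ and $1\le a\le d$ let
\[
J_a(s)=\int_{[0,1]^a}g(s\,x_1\cdots x_a)\,dx=\frac1s\int_0^sg(v)\frac{\log^{a-1}(s/v)}{(a-1)!}\,dv .
\]
The function $sJ_a(s)$ is increasing. All moments of $\log v$ under $g$ are finite, so $sJ_a(s)\le W(s)$ and
\begin{equation}\label{e:J}
tJ_a(t)=\frac{L^{a-1}}{(a-1)!}\,(1+O(1/L)).
\end{equation}
Under the probability density on $[0,1]^a$ proportional to $g(t\,x_1\cdots x_a)$,
\begin{equation}\label{e:mean}
\text{each coordinate has mean }O(1/L).
\end{equation}
Indeed, for $a\ge2$ we have $\int_0^1xJ_{a-1}(tx)\,dx=O(L^{a-2}/t)$, and for $a=1$ we have $\int_0^1xg(tx)\,dx=O(t^{-1-\delta})$.

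Rescaling to the unit cube gives
\begin{equation}\label{e:int}
(g_1*\cdots*g_m)(t)=t^{m-1}\int\prod_{i=1}^m g_i(t|x_i|),
\end{equation}
where the integral is over positive vectors $x_1,\dots,x_m\in\R^d$ with sum $(1,\dots,1)$. Given a map $\iota:[d]\to[m]$, call the coordinate $x_{i\alpha}$ \emph{free} if $i\ne\iota(\alpha)$. For every $\iota$, the measure in (\ref{e:int}) is Lebesgue measure in the free coordinates. Let $a_i$ be the number of free coordinates of $x_i$ and let $\xi_i$ be their product. Note that $\sum_i(d-a_i)=d$.

If $\iota$ is not constant then all $a_i\ge1$. In this case let $\nu_\iota$ be the probability measure on free coordinates in $[0,1]$ with density proportional to $\prod_ig_i(t\xi_i)$. Let $M_\iota=t^{m-1}\prod_iJ_{a_i}(t)$, where the $i$-th factor is formed with $g_i$. The product $\prod_i(d-1)!/(a_i-1)!$ counts the injections $[d]\to[m]\times[d-1]$ with first component $\iota$. There are $N!/(N-d)!$ injections in all, and none has constant first component. So (\ref{e:J}) gives, for $m=o(L)$,
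\begin{equation}\label{e:M}
\sum_{\iota\text{ nonconstant}}M_\iota=(1+O(m/L))\,\lambda_m(t).
\end{equation}

\emph{Lower bound.} Let $R_\iota$ be the region where, for each $\alpha$, the free coordinates $x_{i\alpha}$ have sum less than $\frac12$. These regions are disjoint. On $R_\iota$ the integrand is at least $\prod_i g_i(t\xi_i)$. By (\ref{e:mean}) and Markov's inequality, $\nu_\iota(R_\iota)=1-O(m/L)$. With (\ref{e:M}) this proves the lower bound in (ii).

\emph{Upper bounds.} Partition the domain by letting $\iota(\alpha)$ be the index of the largest of $x_{1\alpha},\dots,x_{m\alpha}$. Put $\rho=\min_\alpha x_{\iota(\alpha)\alpha}\ge1/m$. Where $\rho\ge\theta$, the integrand is at most
\begin{equation}\label{e:dom}
\prod_ig_i(t\theta^{d-a_i}\xi_i).
\end{equation}
For (i) take $\theta=1/m$. The $i$-th factor integrates to at most $m^{d-a_i}W(t)/t$, also when $a_i=0$. Summing over the $m^d$ maps $\iota$ gives $f_m(t)\le m^{2d}W(t)^m/t$. Together with $f_m(t)\le t^{m-1}$, this proves the first bound in (i). The second follows by maximizing over $t$.

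For (ii), the constant maps contribute at most $Cm\,t^{m-1}\kappa(t/m^d)(W(t)/t)^{m-1}=o(\lambda_m(t))$. Let $\iota$ be nonconstant and fix $\eps>0$. For $1/m\le\theta\le1$, the integral of (\ref{e:dom}) times $t^{m-1}$ is at most $\theta^{-d}M_\iota$. Moreover, (\ref{e:mean}) holds for the product probability measure proportional to (\ref{e:dom}).

The region $\rho\ge1-\eps$ therefore contributes at most $(1-\eps)^{-d}M_\iota$. Split the rest according to $\frac1{h+1}\le\rho\le\frac1h$ with $1\le h<m$, and take $\theta=\frac1{h+1}$. There is then an $\alpha$ for which the free coordinates $x_{i\alpha}$ are all at most $1/h$ and have sum at least $\max\{\eps,1-1/h\}$. By Markov's inequality this has probability $O(m/(\eps L))$ under the product measure. Since $e^{hx}\le1+2hx$ for $0\le x\le1/h$, the probability is also at most $d\,e^{1-h+O(hm/L)}\le Ce^{-h/2}$. The rest thus contributes at most
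\[
M_\iota\sum_{h\ge1}(h+1)^d\min\{O(m/(\eps L)),\,Ce^{-h/2}\}=o(M_\iota).
\]
Now use (\ref{e:M}) and let $\eps\to0$.
\end{proof}

By (ii), the lower bound in this proof accounts for all but a fraction $o(1)$ of the integral. This gives the following.

\begin{corollary}\label{c:tv}
Let $2\le m=o(L)$ and $g_i=f_1$ for all $i$. The law of $(x_1,\dots,x_m)$ with density proportional to the integrand in (\ref{e:int}) is at total variation distance $o(1)$ from the mixture of the $\nu_\iota$ with weights proportional to $M_\iota$. Under $\nu_\iota$, the vectors $x_i$ with $i\notin\iota([d])$ are independent, with density proportional to $e^{-t|x|}$ on $[0,1]^d$.
\end{corollary}

\section{The Upper Bound}\label{s:upper}

The following setup is used from now on. Let $t=n-n^{2/3}$ and $T=(t^{1/d},\dots,t^{1/d})$, and define $\zeta=O(n^{-1/3})$ by $(1+\zeta)t=n+n^{2/3}$. Take a sequence of independent uniform points in $(0,T)$, and let $P$ consist of the first $n$. Then $Y(P)$ is distributed as $Y_{d,n}$. Initial segments of Poisson lengths give Poisson processes $\eta\subset\eta^+$ of intensities $1$ and $1+\zeta$, with $\eta^+\setminus\eta$ independent of $\eta$, such that
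\begin{equation}\label{e:sand}
\eta\subset P\subset\eta^+
\end{equation}
except with probability $O(e^{-cn^{1/3}})$.

We use the multivariate Mecke formula \cite[Theorem 4.4]{LP17} in the following form. Let $R$ be a region depending on a $k$-tuple of points. The expected number of $k$-tuples of distinct points of $\eta^+$ for which $R$ misses $\eta$ is at most
\begin{equation}\label{e:mecke}
(1+\zeta)^k\int e^{-\vol R}.
\end{equation}

Put $m=r+2$. In this section and the next we assume that
\begin{equation}\label{e:range}
\lambda_m(t)\le V^{3/2}.
\end{equation}
Then $V^m\le t^{1+o(1)}$. Hence $m=O(L/\log L)$, $m/V\to0$ and $W(t)^m\le t^{1+o(1)}$. By Proposition \ref{p:conv},
\[
f:=f_m(t)\sim\lambda_m(t)\sim\lambda_{d,r}(n).
\]

The next estimate shows that steps (D2) are governed by the kernel $\kappa$. The tubes $U_\alpha$ are those in the definition of (D2).

\begin{claim}\label{c:D2}
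For every $c>0$ and all $w>0$ in $\R^d$,
\[
\int_{0<b<w}\int_{z>b}|b|\,|z|\,(1+|w-b|)^d\,e^{-c(|z|+|w-b|+\max_\alpha\vol U_\alpha)}\,dz\,db=O_c(\kappa(|w|)).
\]
\end{claim}
\begin{proof}
Constants in this proof may depend on $c$. Fix $b$, choose $\alpha$ maximizing $w_\alpha/b_\alpha$, and write $w_\alpha/b_\alpha=1+\omega$. Then $1+\omega\ge(|w|/|b|)^{1/d}$. Substitute $z_\beta=b_\beta(1+s_\beta)$, so that $dz=|b|\,ds$. We have $\vol U_\alpha=\omega H$, where $H=|b|\prod_{\beta\ne\alpha}s_\beta$. Now
\[
e^{-c\omega H}\le C(1+\omega)^{-1/2}(1+H^{-1/2}),\qquad
|z|e^{-c|z|}\le Ce^{-c|b|/2}|b|^{-5/4}\prod_\beta(1+s_\beta)^{-5/4}.
\]
The function $(1+s)^{-5/4}(1+s^{-1/2})$ is integrable on $(0,\infty)$. It follows that
\[
\int_{z>b}|b||z|e^{-c|z|-c\vol U_\alpha}dz\le Ce^{-c|b|/2}\big(|b|^{3/4}+|b|^{1/4}\big)\Big(\frac{|b|}{|w|}\Big)^{\frac1{2d}}\le \frac{Ce^{-c|b|/4}}{(1+|w|)^{1/(2d)}}.
\]
The double integral is therefore at most $C(1+|w|)^{-1/(2d)}f_2(c|w|/4)$. Proposition \ref{p:conv}(i) completes the proof.
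\end{proof}

\begin{proposition}\label{p:def}
The probability that $P$ has a defective witness of weight at most $m$ is $o(f)$.
\end{proposition}
\begin{proof}
Assume (\ref{e:sand}). A step from $u$ to $w$ is specified by at most $d+4$ distinct points of $\eta^+$ and, if it is defective, by a choice of the empty half of the thin box. It requires a certain region to miss $\eta$: the box $(u,w)$ for (R), the chosen half for (D1), and the union of the chosen half, $(b,w)$ and the tubes for (D2).

These points and this region lie in $(u,T)\setminus(w,T)$. For (R) and (D1) this is clear. For (D2), the box $[b,z]$ misses $P$. So $a,a',x,x'$ lie outside $(b,T)$, and in particular differ from the points defining $w$. For the same reason $w\not\le z$, so $(u,z)$ is disjoint from $(w,T)$. Consequently, different steps of a witness use different points and disjoint regions. We may apply (\ref{e:mecke}), where $(1+\zeta)^k=1+o(1)$, and integrate one step at a time.

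Translate $u$ to $0$. The map sending $j+1$ points above $b$ to their maximum $w$ pushes Lebesgue measure forward to $(j+1)^d|w-b|^j\,dw$. A regular step contributes the factor $f_1(|w|)$. A step (D1) contributes at most $C(1+|w|)^de^{-2^{-d}|w|}\le C\kappa(|w|)$. The region of a step (D2) has volume at least $\frac13(2^{-d}|z|+|w-b|+\max_\alpha\vol U_\alpha)$, so this step contributes at most $C\kappa(|w|)$ by Claim \ref{c:D2}. These factors are integrated against $dw$, except in the last step, where $w=T$.

Witnesses with $s$ steps, $j\ge1$ of them defective, therefore contribute at most
\[
\binom sj C^j\big(f_1^{*(s-j)}*\kappa^{*j}\big)(t).
\]
For $s=1$ this is $C\kappa(t)=o(f)$. For $s\ge2$ it is at most $(Cm)^jV^{s-m}f$, by Proposition \ref{p:conv}(ii) and (\ref{e:ratio}). The weight condition is $s\le m-j$, so the sum of these terms is at most $2f\sum_{j\ge1}(Cm/V)^j=o(f)$.
\end{proof}

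\section{The Lower Bound}\label{s:lower}

Let $Z$ be the number of maximal chains of $\eta$ with $m-1$ points. A \emph{path} is a sequence $0=y_0<y_1<\dots<y_m=T$, identified with the set $\gamma$ of its inner points. Write
\[
B_i=(y_{i-1},y_i),\qquad D=\bigcup_iB_i,\qquad A_{ij}=|y_j-y_i|,\qquad S_{ij}=\sum_{i<a\le j}\vol B_a .
\]
For a second path $\gamma'$, the union of its boxes is denoted by $D'$. The measure $d\mu=e^{-\vol D}dy_1\cdots dy_{m-1}$ has total mass $f$. Let $\Q=\mu/f$. Under $\Q$ the increments $y_i-y_{i-1}$ are exchangeable, and after rescaling they have the law considered in Corollary \ref{c:tv}. Proposition \ref{p:conv}(ii), with $a$ of the kernels equal to $\frac12e^{-v/2}$, gives
\begin{equation}\label{e:exp}
\E_\Q\, e^{S_{0a}/2}\le2^{a+1}\qquad(1\le a\le m).
\end{equation}
In particular $\E_\Q\vol D=O(m)$.

Choose $\gamma\sim\Q$ independently of $\eta$, and put $\eta^*=(\eta\setminus D)\cup\gamma$. Let $Z^*$ be the number of maximal chains of $\eta^*$ with $m-1$ points. By the Mecke formula, $\E Z=f$ and
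\begin{equation}\label{e:bias}
\E[Z\phi(Z)]=f\,\E\,\phi(Z^*)\qquad\text{for every bounded }\phi.
\end{equation}
Our aim is to show that planting $\gamma$ adds one chain and changes little else. We first describe a typical $\gamma$.

\begin{claim}\label{c:typ}
Suppose that $m>L^{1/4}$. Fix $0<\eps<\frac1{10}$ and put $s=\lfloor\eps m\rfloor$. There is an integer $h=h(\eps)$ such that the following hold with $\Q$-probability at least $1-C\eps-o(1)$. Here $D_k$ is the union of the first $2k+h$ and the last $2k+h$ boxes of $\gamma$.
\begin{itemize}
\item[(T1)] $y_s\le T/4$ and $y_{m-s}\ge3T/4$.
\item[(T2)] $S_{0a}\le4a$ and $S_{m-a,m}\le4a$ for all $h\le a\le m$.
\item[(T3)] $A_{ij}\ge t^{1-\eps/2}$ whenever $j-i\ge h+\min\{i,\,m-j,\,L^{1/4}/2\}$.
\item[(T4)] $\int\vol(D_0\cap D')\,d\mu(\gamma')\le(m/V)^{1/2}f$.
\end{itemize}
\end{claim}
\begin{proof}
Exchangeability gives $\E y_i=(i/m)T$, so (T1) follows from Markov's inequality. Property (T2) follows from (\ref{e:exp}) for large $h$. For the other two properties we may work with the mixture of Corollary \ref{c:tv}.

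Under the density proportional to $e^{-t|x|}$ on $[0,1]^d$, a given coordinate exceeds $t^{-\eps/(2d)}$ with probability $\int_{t^{-\eps/(2d)}}^1J_{d-1}(tx)\,dx/J_d(t)$. By (\ref{e:J}) this is at least some $c_\eps>0$. Hence $A_{ij}<t^{1-\eps/2}$ has probability at most $d(1-c_\eps)^{j-i-d}$. For large $h$, the sum over the pairs in (T3) is at most $\eps+o(1)$.

The weights $M_\iota$ are invariant under permutations of $[m]$. So with probability $1-O(h/m)$, the image of $\iota$ avoids the indices of the boxes of $D_0$. For such $\iota$, the side vector of each of these boxes has density at most $Ce^{-|x|}/V\le C|x|^{-3/2}/V$ on $(0,T)$. Its intersection with a box of side vector $x'$ has volume at most $\prod_\alpha\min\{x_\alpha,x'_\alpha\}$. The mean of this bound is at most
\[
\frac CV\prod_\alpha\int_0^\infty v^{-3/2}\min\{v,x'_\alpha\}\,dv\le\frac{C|x'|^{1/2}}V\le\frac{C(1+|x'|)}{V}.
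\]
Summing over the boxes of $D_0$ and of $\gamma'$, and integrating against $\mu$, gives $O(hmf/V)$. Markov's inequality yields (T4).
\end{proof}

\begin{proposition}\label{p:plant}
$(Z^*-1-Z)/(1+f)\to0$ in probability.
\end{proposition}
\begin{proof}
Let $0\le i<j\le m$, $\ell=j-i$ and $2\le\ell'\le\ell$. A \emph{detour} of type $(i,j,\ell')$ is an increasing sequence from $y_i$ to $y_j$ with $\ell'$ boxes, whose inner points lie in $\eta^*\setminus\gamma$ and whose boxes miss $\eta^*$. Let $Z_{ij}(\ell')$ be the number of such detours. Let $\mu_{ij}^{\ell'}$ be the analogue of $\mu$ for sequences from $y_i$ to $y_j$ with $\ell'$ boxes; its total mass is $f_{\ell'}(A_{ij})$. With $X=\vol(D\cap D')$, the Mecke formula gives
\begin{equation}\label{e:det}
\E[Z_{ij}(\ell')\mid\gamma]\le\int e^X\,d\mu_{ij}^{\ell'}\le e^{S_{ij}}f_{\ell'}(A_{ij}).
\end{equation}

Consider a chain $\gamma'\ne\gamma$ that is counted by $Z^*$ and shares a point with $\gamma$. The common points cut the two paths into corresponding pieces. Both paths have $m$ boxes, so some piece of $\gamma'$ is a detour with $2\le\ell'\le\ell\le m-1$. If $\ell'=m-1$ then this detour determines $\gamma'$. The chains disjoint from $\gamma$ are counted by $Z_{0m}(m)$. It thus suffices to prove the following.
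\begin{itemize}
\item[(a)] A.a.s.\ there is no detour with $\ell\le m-1$ and $\ell'\le m-2$.
\item[(b)] The number of detours with $\ell=\ell'=m-1$ is $o(1+f)$ in probability.
\item[(c)] $|Z_{0m}(m)-Z|$ is $o(1+f)$ in probability.
\end{itemize}

\emph{Short detours.} Let $2\le\ell\le\min\{m-1,L^{1/4}\}$. By (\ref{e:det}) and $\min\{1,x\}\le x^{1/2}$, the probability of a detour from $y_i$ to $y_j$ is at most
\[
\E_\Q\Big(e^{S_{ij}}\sum_{\ell'\le\ell}f_{\ell'}(A_{ij})\Big)^{1/2}=\frac{(g*f_{m-\ell})(t)}f,\qquad g(v)=2^{\ell-1}f_\ell(v/2)\Big(\sum_{\ell'\le\ell}f_{\ell'}(v)\Big)^{1/2}.
\]
Proposition \ref{p:conv}(i) gives
\[
g(v)\le C^\ell W(v)^{3\ell/2}(1+v)^{-3/2}\le(C\ell)^{3(d-1)\ell/2}\kappa(v),
\]
and part (ii) gives $(\kappa*f_{m-\ell})(t)\le CfV^{1-\ell}$. The probability is therefore at most $(C\ell^3/L)^{(d-1)(\ell-1)}$. The sum over $i$ and $\ell$ is $O(m/L)=o(1)$.

If $m\le L^{1/4}$, this proves (a) and (b). In that case $f\le t^{-1+o(1)}$, and a.a.s.\ $S_{0m}\le L^{1/2}$. So a.a.s.\ $Z=Z_{0m}(m)=0$ by (\ref{e:det}), which proves (c).

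From now on let $m>L^{1/4}$, fix $\eps$, and condition on a path $\gamma$ that satisfies (T1)--(T4). Implicit constants may depend on $\eps$, which tends to $0$ at the end. By (T2), $e^{\vol D}=t^{o(1)}$. Put $k=m-\ell$.

\emph{Intermediate detours.} Let $\ell>L^{1/4}$ and $k>s$. Then $\ell\le(1-\eps)m$. By (T3) and Proposition \ref{p:conv}(i), the right side of (\ref{e:det}) is at most
\[
t^{o(1)}\,W(t)^{(1-\eps)m}\,t^{-1+\eps/2}\le t^{-\eps/2+o(1)}.
\]
There are at most $m^3$ types, so a.a.s.\ there are no such detours.

\emph{Long detours.} Let $0\le k\le s$. Since $i\le k$ and $m-j\le k$, property (T3) shows that each $x\in D\setminus D_k$ satisfies
\[
|x-y_i|\ge t^{1-\eps/2},\qquad |y_j-x|\ge t^{1-\eps/2}.
\]
If $x$ lies in a box $(u,w)$, then $|w-u|\ge|x-u|+|w-x|$. Splitting at $x$ the box of $\gamma'$ that contains it, we obtain
\begin{equation}\label{e:cover}
\mu_{ij}^{\ell'}\{\gamma':x\in D'\}\le\sum_{a=1}^{\ell'}f_a(|x-y_i|)\,f_{\ell'+1-a}(|y_j-x|)\le t^{o(1)}W(t)^{m+1}t^{-2+\eps}\le t^{-1/2}.
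\end{equation}
Let $X_k=\vol(D_k\cap D')$. We have $e^X-e^{X_k}\le e^{\vol D}(X-X_k)$. Integrating (\ref{e:cover}) over $x\in D\setminus D_k$ therefore gives
\begin{equation}\label{e:mid}
\int(e^X-e^{X_k})\,d\mu_{ij}^{\ell'}\le t^{-1/3}.
\end{equation}
By (T2), $X_k\le8(2k+h)$. By (T1), $A_{ij}\ge2^{-d}t$, and so $f_{\ell'}(A_{ij})\le CfV^{\ell'-m}$ by Proposition \ref{p:conv}(ii) and (\ref{e:ratio}). Hence
\[
\E[Z_{ij}(\ell')\mid\gamma]\le O\big(e^{16k}fV^{\ell'-m}\big)+t^{-1/3}.
\]
There are $k+1$ pairs $(i,j)$ for each $k$. The sum over $1\le k\le s$ and $\ell'\le\min\{m-k,m-2\}$ is $O(f/V^2)+o(1)$, which is $o(1)$ by (\ref{e:range}). The two types with $\ell=\ell'=m-1$ contribute $O(f/V)+o(1)$. This proves (a) and (b).

\emph{Chains disjoint from $\gamma$.} A path $\gamma'\subset\eta$ is counted by $Z$ iff $\eta$ misses $D'$. It is counted by $Z_{0m}(m)$ iff $\gamma'\cap D=\gamma\cap D'=\emptyset$ and $\eta$ misses $D'\setminus D$. Consequently
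\begin{equation}\label{e:three}
\E\big[\,|Z_{0m}(m)-Z|\;\big|\;\gamma\big]\le\int(e^X-1)\,d\mu+\mu\{\gamma':\gamma'\cap D\ne\emptyset\}+\mu\{\gamma':\gamma\cap D'\ne\emptyset\}.
\end{equation}
By (\ref{e:mid}) with $k=0$ and by (T4), the first term is at most $t^{-1/3}+e^{8h}\int X_0\,d\mu=o(1+f)$. The second term is at most
\[
\int_D\ \sum_{a=1}^{m-1}f_a(|x|)\,f_{m-a}(|T-x|)\,dx.
\]
On $D\setminus D_0$ the integrand is at most $t^{-1/2}$, as in (\ref{e:cover}). On the first $h$ boxes, (T1) gives $|T-x|\ge2^{-d}t$. There, by both parts of Proposition \ref{p:conv}, the integrand is at most
\[
C\sum_{a=1}^{m-1}(Ca)^{(d-1)a}fV^{-a}=O(f/V).
\]
The last $h$ boxes are treated symmetrically. So the second term of (\ref{e:three}) is $o(1+f)$.

This term is at most $f$ for every $\gamma$, and $\eps$ is arbitrary. Its mean over $\gamma\sim\Q$ is therefore $o(1+f)$. Interchanging $\gamma$ and $\gamma'$ shows that the third term has the same mean. This proves (c).
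\end{proof}

\begin{corollary}\label{c:pgf}
If $0\le\theta\le1$ and $\theta f=O(1)$, then $\E(1-\theta)^Z=e^{-\theta f}+o(1-e^{-\theta f})$.
\end{corollary}
\begin{proof}
Let $\psi(u)=\E(1-u)^Z$. By (\ref{e:bias}), $\psi'(u)=-f\,\E(1-u)^{Z^*-1}$. For $0\le u\le\theta$, Proposition \ref{p:plant} gives
\[
|\psi'(u)+f\psi(u)|\le f\,\E\min\{1,\theta|Z^*-1-Z|\}=o(f).
\]
Multiply by $e^{uf}$ and integrate from $0$ to $\theta$.
\end{proof}

It remains to turn chains into homology. Let $\bar y_i=(y_{i-1}+y_i)/2$. Call a chain $\gamma$ counted by $Z$ \emph{good} if it is also maximal in $\eta^+$ and, for each $1\le i\le m-1$, the box $(\bar y_i,\bar y_{i+1})$ contains two points $q_i<q_i'$ of $\eta\setminus\gamma$. Let $Z_{\rm bad}$ count the chains that are not good.

\begin{claim}\label{c:good}
$\E Z_{\rm bad}=o(f)$. If (\ref{e:sand}) holds, then every good chain is an $r$-dimensional facet of $Y(P)$, and $\tilde H_r(Y(P);\Z)$ has rank at least $Z-Z_{\rm bad}$.
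\end{claim}
\begin{proof}
The expected number of chains that are not maximal in $\eta^+$ is at most $\zeta\int\vol D\,d\mu=o(f)$. Suppose that $q_i,q_i'$ do not exist. Then one half of $(\bar y_i,\bar y_{i+1})$ misses $\eta\setminus\gamma$. This half has volume $4^{-d}A_{i-1,i+1}$ and lies in $(y_{i-1},y_{i+1})$. Integrating over $y_i$ produces the function $2ve^{-4^{-d}v}\le C\kappa(v)$ at $v=A_{i-1,i+1}$. The expected number of such chains is thus at most $Cm(\kappa*f_{m-2})(t)=O(mf/V)$ if $m\ge3$, and at most $C\kappa(t)$ if $m=2$. Both bounds are $o(f)$.

A good chain is maximal in $P$ by (\ref{e:sand}). Both $y_i$ and $q_i$ lie in $(\bar y_i,\bar y_{i+1})$, so $Y(P)$ contains the octahedral $r$-sphere $\{y_1,q_1\}*\cdots*\{y_{m-1},q_{m-1}\}$. Each $r$-simplex of this sphere other than $\gamma$ contains some $q_i$ and can be extended by $q_i'$. So $\gamma$ is the only facet of $Y(P)$ that occurs in the fundamental cycle of the sphere. Facets do not occur in boundaries, and hence these cycles are independent in homology.
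\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose first that (\ref{e:range}) holds and $f$ is bounded. Each of the following statements fails with probability $o(f)$.
\begin{itemize}
\item The inclusions (\ref{e:sand}) hold, $P$ has no defective witness of weight at most $m$, and $Z_{\rm bad}=0$. This is Proposition \ref{p:def} and Claim \ref{c:good}.
\item $P$ has no maximal chain with fewer than $m-1$ points. By (\ref{e:mecke}), the expected number of such chains under (\ref{e:sand}) is at most $(1+o(1))\sum_{m'<m}f_{m'}(t)=O(f/V)$.
\item Every maximal chain of $P$ with $m-1$ points lies in $\eta$. The expected number of exceptions under (\ref{e:sand}) is at most $((1+\zeta)^{m-1}-1)f$.
\end{itemize}
When all three hold, $Y(P)$ has exactly $Z$ facets of dimension $r$ and none of smaller dimension. By Proposition \ref{p:crit} and Claim \ref{c:good}, $Y(P)$ is then $(r-1)$-connected, $\tilde H_r(Y(P);\Z)\cong\Z^Z$, and $Y(P)$ is $r$-connected iff $Z=0$. Corollary \ref{c:pgf} with $\theta=1$ gives $\Pr[Z>0]\sim1-e^{-f}$. Since $f\sim\lambda$, this proves (i) and (ii) in the present case. If $\lambda\to\lambda_0$, the same corollary shows that the generating function of $Z$ converges to that of the Poisson law with mean $\lambda_0$. This proves (iii).

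Next suppose that (\ref{e:range}) holds and $f\to\infty$. Fix $K>0$ and take $\theta=K/f$. On the event $Z=Z_{\rm bad}$ we have $1\le(1-\theta)^Z+\theta Z_{\rm bad}$. Therefore
\[
\Pr[Z=Z_{\rm bad}]\le\E(1-\theta)^Z+\theta\,\E Z_{\rm bad}=e^{-K}+o(1).
\]
As $K$ is arbitrary, a.a.s.\ there is a good chain. By Claim \ref{c:good}, both events in (ii) have probability $1-o(1)$, as required.

Finally, by (\ref{e:ratio}) the largest $m$ satisfying (\ref{e:range}) has $\lambda_m(t)\ge cV^{1/2}\to\infty$, so it falls under the preceding case. Both events in (ii) increase with $r$, and so does $\lambda_{d,r}(n)$ for large $n$. Hence (i) and (ii) hold for all larger $r$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:two}]
For $r\le\log n$ we have
\[
\log\lambda_{d,r}(n)=(r+2)\big((d-1)\log\log n+O(1)\big)-\log n+O(\log\log n),
\]
which gives the asymptotics of $r_0$. By definition $\lambda_{d,r_0-1}(n)\to0$, and by (\ref{e:ratio}) $\lambda_{d,r_0+1}(n)\to\infty$. Apply Theorem \ref{t:main}(i),(ii) with $r=r_0-1$, $r_0$ and $r_0+1$.
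\end{proof}

\section{Concluding Remarks}\label{s:con}

Theorem \ref{t:main} determines $p_{d,r}(n)$ asymptotically for every fixed $d$ and all $r$. Some related questions are not answered here.
\begin{itemize}
\item We have located the first nonvanishing homology group. How do the Betti numbers of $Y_{d,n}$ behave far above the threshold, where the number of $r$-dimensional facets need no longer be a good approximation?
\item Our constants depend on $d$. It would be interesting to find the connectivity of $Y_{d,n}$ when $d$ grows with $n$.
\item The proof uses no classification of homotopy types, and leaves open the question from \cite{MM24} of which types occur for $d\ge3$. One may also ask whether the homology of $Y_{d,n}$ typically has torsion when $d\ge3$.
\end{itemize}

\end{document}
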